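\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{A power gap for intersections of balls in geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wenger proved that a geodesic space is a metric tree if the outer radius of every intersection of two balls is bounded by a fixed multiple of its inner radius. We show that H\"older bounds with all exponents less than one suffice, with arbitrary constants. For spaces with convex distance functions we reach the optimal exponent $1/2$. We also prove that the hyperbolicity constant in the coarse version of Wenger's theorem is at most exponential in the distortion, and that it can be much larger than Euclidean examples predict.
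\end{abstract}

\maketitle

\section{Statement of the main results}
In a metric tree, two closed balls which meet intersect in a ball. Chatterji--Niblo \cite{CN} and Wenger \cite{W} showed that no other geodesic space has this property. Wenger \cite[Theorem 1.1]{W} proved more: it is enough that every such intersection lies between a ball of some radius $\nu$ and a ball of radius $\lambda\nu$, with $\lambda$ fixed. Our first result allows the ratio of the two radii to be unbounded.

\begin{thm}\label{thm:main}
Let $(X,d)$ be a geodesic metric space. Suppose that for every $\varepsilon\in(0,1)$ there is $\lambda\geq1$ with the following property: whenever $B(x,r)$ and $B(y,s)$ intersect, there are $z,z'\in X$ and $\nu\geq0$ with
\begin{equation}\label{eq:holder}
 B(z,\nu)\subset B(x,r)\cap B(y,s)\subset B\big(z',\lambda\nu^{1-\varepsilon}(r+s)^{\varepsilon}\big).
\end{equation}
Then $X$ is a metric tree.
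\end{thm}

All balls are closed, and $\lambda$ may depend on $\varepsilon$ in any way. For instance, a distortion $\exp\sqrt{\log((r+s)/\nu)}$ is allowed. There is a corresponding extension of \cite[Corollary 1.3]{W}.

\begin{cor}\label{cor:hyp}
Let $X$ be geodesic. Suppose that for every $\varepsilon\in(0,1)$ there are $\lambda\geq 1$ and $\delta\geq 0$ for which the property in Theorem~\ref{thm:main} holds after adding $\delta$ to the outer radius in \eqref{eq:holder}. Then $X$ is Gromov hyperbolic.
\end{cor}

For more precise statements we define, for $h>0$,
\begin{equation*}
 \Omega_X(h):=\sup\left\{\frac{\diam\big(B(x,r)\cap B(y,s)\big)}{d(x,y)}\;:\; x\neq y,\ \ r+s\leq(1+h)\,d(x,y)\right\}.
\end{equation*}
Metric trees satisfy $\Omega_X(h)\leq h$, and the Euclidean plane has $\Omega_{\R^2}(h)=\sqrt{2h+h^2}$. Wenger's theorem says that $\Omega_X(h)=O(h)$ holds only for trees. We deduce Theorem~\ref{thm:main} from the fact that every other space misses this bound by a power, at all small values of $h$.

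\begin{thm}\label{thm:gap}
If a geodesic metric space $X$ is not a metric tree, then there is $\eta>0$ such that $\Omega_X(h)\geq h^{1-\eta}$ for all sufficiently small $h>0$.
\end{thm}

The plane shows that $\eta=1/2$ is the most one can ask for. We obtain this exponent under a convexity assumption. For $p\geq1$, call $X$ \emph{$p$-convex} if any $x,y\in X$ have a midpoint $m$ such that
\begin{equation}\label{eq:convex}
 d(z,m)^p\leq\tfrac12 d(z,x)^p+\tfrac12 d(z,y)^p\qquad\text{for all $z\in X$.}
\end{equation}
Examples are normed spaces, CAT(0) and Busemann spaces, geodesic Ptolemy spaces \cite{FLS}, and the $p$-uniformly convex spaces of \cite{NS}.

\begin{thm}\label{thm:convex}
Let $X$ be a $p$-convex geodesic metric space. If
\begin{equation*}
 \Omega_X(h)<\frac1{100}\sqrt{\frac hp}
\end{equation*}
for a single $h\in(0,1]$, then $X$ is a metric tree.
\end{thm}

We have not been able to decide whether $\Omega_X(h)=o(\sqrt h)$ forces an arbitrary geodesic space to be a tree, and the exponent $\eta$ in Theorem~\ref{thm:gap} depends on $X$. For the corresponding quantitative problem, however, we show that the plane is not extremal. Consider the condition of \cite[Corollary 1.3]{W}: for any two intersecting balls $B_1,B_2$ there are $z,z'$ and $\nu\geq0$ with
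\begin{equation}\label{eq:linear}
 B(z,\nu)\subset B_1\cap B_2\subset B(z',\lambda\nu+\delta).
\end{equation}
Let $H(\lambda)$ be the least number such that, for all $\delta>0$, every geodesic space satisfying \eqref{eq:linear} has $H(\lambda)\delta$-thin triangles. The proof in \cite{W} uses asymptotic cones and gives no estimate for $H$. In a Euclidean disc of radius $R$ the best $\delta$ is of order $R/\lambda$, which suggests that $H$ grows linearly. This is false.

\begin{thm}\label{thm:quant}
There are universal constants $c,C>0$ such that $H(\lambda)\leq e^{C\lambda}$ for $\lambda\geq1$ and $H(\lambda)\geq c\lambda^{4/3}$ for $\lambda\geq20$.
\end{thm}

The upper bound also applies to Papasoglu's theorem \cite{P} that graphs with thin bigons are hyperbolic. The best earlier bound known to us there is doubly exponential, see \cite[Section 3.1]{DD}.

\begin{cor}\label{cor:graph}
Let $X$ be a connected metric graph with edges of length $1$, and let $L\geq1$. Suppose that any two unit speed geodesics $c,c'$ with the same endpoints, not necessarily vertices, satisfy $d(c(t),c'(t))\leq L$ for all $t$. Then all geodesic triangles in $X$ are $e^{CL}$-thin, where $C$ is universal.
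\end{cor}

\subsection{Outline of the proofs}
In \cite{W}, bounded distortion is used to fill loops by Lipschitz discs, and differentiating such a disc produces a normed plane. Our hypothesis does not provide these discs directly. For Theorem~\ref{thm:gap} we join one vertex of a triangle to all points of the opposite side. We then select scales at which this family of geodesics is almost Lipschitz, after rescaling its two parameters by different factors. The limit is a non-degenerate Lipschitz square, which we differentiate as in \cite{W}.

Theorem~\ref{thm:convex} uses no discs. We take a loop which almost maximizes the ratio of the integral $\int f\,d\pi$ from \cite{W} to the square of the length. Cutting it along chords, as is customary in isoperimetric problems, shows that its discrete curvature is at most of order $\Omega_X(h)^2/h$. In a $p$-convex space a curve of very small curvature cannot close up.

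The upper bound in Theorem~\ref{thm:quant} compares the diagonals of a long strip between two geodesics. This idea is due to Papasoglu \cite{P}; see also \cite{CN}, which builds on work of Pomroy. We average the comparison over positions and scales. For the lower bound we modify the procedure of Foertsch--Lytchak--Schroeder \cite{FLS} for adjoining midpoints to a metric space.

\section{Preliminaries}
\subsection{Trees and hyperbolicity}
We follow the conventions of \cite{W}. A geodesic triangle is \emph{$\delta$-thin} if the following holds at each vertex $x$: the two unit speed sides $c,c'$ from $x$ to the other vertices $y,y'$ satisfy $d(c(t),c'(t))\leq\delta$ for
$0\leq t\leq\frac12\big(d(x,y)+d(x,y')-d(y,y')\big)$.
A geodesic space is \emph{Gromov hyperbolic} if its triangles are $\delta$-thin for a common $\delta$, and a \emph{metric tree} if one can take $\delta=0$. A geodesic space all of whose asymptotic cones are metric trees is Gromov hyperbolic \cite[Proposition 3.A.1]{D}. We also need the following criterion.

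\begin{prop}[{\cite[Proposition 3.1]{W}}]\label{prop:loop}
If a geodesic space $X$ is not a metric tree, then there are Lipschitz functions $f,\pi:X\to\R$ and a Lipschitz loop $\gamma$ with $\int(f\circ\gamma)(\pi\circ\gamma)'\,dt\neq0$.
\end{prop}

\subsection{Intersections of balls}
The \emph{overlap} of $B(x,r)$ and $B(y,s)$ is the number $q=r+s-d(x,y)$. The next observation appears in both \cite{CN} and \cite{W}.

\begin{lem}\label{lem:inradius}
Let $X$ be geodesic and let $A=B(x,r)\cap B(y,s)$ be non-empty, with overlap $q$. Then $\diam A\leq2q$, or else $B(z,\nu)\subset A$ implies $\nu\leq q$.
\end{lem}

\begin{proof}
If $r\leq q$ then $\diam A\leq 2q$. Otherwise $s<d(x,y)$, so $x\notin A$. If $B(z,\nu)\subset A$, then $\nu<d(z,x)$, and the point at distance $\nu$ from $z$ on a geodesic from $z$ to $x$ lies in $A$. Hence $d(x,y)\leq(r-\nu)+s$.
\end{proof}

\subsection{Metric derivatives and normed planes}
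Let $\varphi$ be a Lipschitz map from an open subset of $\R^2$ to a metric space. By Kirchheim's theorem \cite{K}, for almost every $z$ there is a seminorm $\md\varphi_z$ on $\R^2$ with
\begin{equation}\label{eq:md}
 d(\varphi(z+v),\varphi(z+v'))=\md\varphi_z(v-v')+o(|v|+|v'|).
\end{equation}
We say that a normed plane $V$ is \emph{finitely representable} in $X$ if for every finite $S\subset V$ and every $\varepsilon>0$ there are $r>0$ and $j:S\to X$ such that $r^{-1}d(j(v),j(v'))$ differs from $\|v-v'\|$ by at most $\varepsilon$ for all $v,v'\in S$.

\begin{lem}\label{lem:plane}
If some normed plane is finitely representable in $X$, then $\Omega_X(h)\geq\sqrt{2h+h^2}$ for all $h>0$.
\end{lem}

\begin{proof}
Nordlander's theorem \cite{N} states that for each $\beta\in(0,2)$, every normed plane contains unit vectors $u,v$ with $\|u-v\|=\beta$ and $\|u+v\|\geq\sqrt{4-\beta^2}$. Fix $h'\in(0,h)$ and take $\beta$ with $\sqrt{4-\beta^2}=2/(1+h')$. Choose $\theta\in(0,1]$ such that $y:=\theta(u+v)/2$ has norm $1/(1+h')$, and put $w:=(u-v)/2$. The vectors $w\pm y$ lie on the segment from $-v$ to $u$, so $\pm w\in B(y,1)\cap B(-y,1)$. The two radii add up to $(1+h')\|2y\|$, and $\|2w\|/\|2y\|=\sqrt{2h'+h'^2}$. Now map $\pm y,\pm w$ to $X$ with arbitrarily small error, and then let $h'\to h$.
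\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:gap}}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that $X$ is not a metric tree and that the conclusion fails:
\begin{equation}\label{eq:contra}
 \text{for every $\eta>0$ there are arbitrarily small $h$ with $\Omega_X(h)<h^{1-\eta}$.}
\end{equation}
As $\Omega_X$ is non-decreasing, $\Omega_X(h)\to0$ as $h\to0$. Thus balls with overlap $0$ have at most one common point, and $X$ is uniquely geodesic.

\emph{Step 1: a family of geodesics.}
In a uniquely geodesic space, a triangle whose three sides share a point is $0$-thin. So there is a triangle whose sides have no common point. Let $x$ be one of its vertices and let $y:[0,1]\to X$ be the opposite side, with constant speed $l>0$. Let $a>0$ and $b$ be the minimum and maximum of $d(x,y(s))$, and let $c_s$ be the unit speed geodesic from $x$ to $y(s)$. Put
\begin{equation*}
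 \chi(u):=\sup\{d(c_s(t),c_{s'}(t)):|s-s'|\leq u,\ 0\leq t\leq a\}.
\end{equation*}
This function is non-decreasing, and $\chi(ku)\leq k\chi(u)$ for positive integers $k$. If $\chi(1)=0$, then a point $y(s)$ nearest to $x$ equals $c_s(a)=c_0(a)=c_1(a)$ and lies on all three sides. Therefore $\chi(u)>0$ for all $u>0$.

If $|s-s'|\leq u$ and $t\leq a$, then $c_s(t)$ and $c_{s'}(t)$ both lie in
\begin{equation*}
 B(x,t)\cap B\big(y(s),\,d(x,y(s))-t+2lu\big).
\end{equation*}
It follows that
\begin{equation}\label{eq:chi}
 \chi(u)\leq b\,\Omega_X(2lu/a).
\end{equation}

\emph{Step 2: choice of scales.}
We claim that for each integer $n\geq3$ there is $u_n\in(0,1]$ with
\begin{equation}\label{eq:scale}
 \chi(u_n)\leq\frac a2\qquad\text{and}\qquad\chi(u_n/n)\leq\frac2n\,\chi(u_n).
\end{equation}
By \eqref{eq:chi} there is $u_*\in(0,1]$ with $\chi(u_*)\leq a/2$. If the claim fails for $n$, then $\chi(n^{-j}u_*)\geq(2/n)^j\chi(u_*)$ for all $j\geq0$. With $\eta_0:=\log2/\log n$, monotonicity gives
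\begin{equation*}
 \chi(u)\geq\frac2n\,\chi(u_*)\,(u/u_*)^{1-\eta_0}\qquad\text{for $0<u\leq u_*$.}
\end{equation*}
By \eqref{eq:chi} we get $\Omega_X(h)\geq h^{1-\eta_0/2}$ for all small $h$, contrary to \eqref{eq:contra}.

\emph{Step 3: passage to the limit.}
Put $r_n:=\chi(u_n)$. Choose $s_n,s_n'$ with $|s_n-s'_n|\leq u_n$ and $t_n\in[0,a]$ such that $d(c_{s_n}(t_n),c_{s_n'}(t_n))\geq r_n/2$. Since $r_n\leq a/2$, there is a sign $\epsilon_n$ with $t_n+\epsilon_nr_n\in[0,a]$. On $Q=[0,1]^2$ define
\begin{equation*}
 \varphi_n(\sigma,\tau):=c_{s_n+\sigma(s_n'-s_n)}(t_n+\epsilon_nr_n\tau),\qquad
 d_n(z,z'):=r_n^{-1}d(\varphi_n(z),\varphi_n(z')).
\end{equation*}
Then $d_n((0,0),(1,0))\geq1/2$ and
\begin{equation}\label{eq:dn}
 |\tau-\tau'|\leq d_n\big((\sigma,\tau),(\sigma',\tau')\big)\leq|\tau-\tau'|+2|\sigma-\sigma'|+\frac2n.
\end{equation}
The first inequality follows by comparing distances to $x$. For the second, divide the interval between $\sigma$ and $\sigma'$ into at most $n|\sigma-\sigma'|+1$ pieces of length at most $1/n$ and use \eqref{eq:scale}.

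A subsequence of $(d_n)$ converges on all pairs of rational points, and hence, by \eqref{eq:dn}, on all of $Q\times Q$. The limit $d_\infty$ is a pseudometric. Let $\varphi$ be the quotient map from $Q$ to the associated metric space. By \eqref{eq:dn}, $\varphi$ is Lipschitz and $\md\varphi_z(v_1,v_2)\geq|v_2|$ wherever \eqref{eq:md} holds. For $\tau<1/4$ we have $d_\infty((0,\tau),(1,\tau))\geq1/2-2\tau>0$. The length of a Lipschitz curve is the integral of its metric speed, so Fubini's theorem gives $\md\varphi_z(1,0)>0$ on a set of positive measure.

Consequently there is a point $z$ at which \eqref{eq:md} holds and $\md\varphi_z$ is a norm. By \eqref{eq:md} and the convergence $d_n\to d_\infty$, the plane $(\R^2,\md\varphi_z)$ is finitely representable in $X$. Lemma~\ref{lem:plane} gives $\Omega_X(h)\geq\sqrt{2h}$ for all $h$, which contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
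Let $h\leq1$ and $r+s\leq(1+h)d(x,y)$. Then the overlap is at most $h\,d(x,y)$, and $r+s\leq2d(x,y)$. Lemma~\ref{lem:inradius} and \eqref{eq:holder} give
\begin{equation}\label{eq:omega-holder}
 \diam\big(B(x,r)\cap B(y,s)\big)\leq4\lambda h^{1-\varepsilon}d(x,y).
\end{equation}
So $\Omega_X(h)=O(h^{1-\varepsilon})$ for every $\varepsilon\in(0,1)$, and $X$ is a metric tree by Theorem~\ref{thm:gap}.
\end{proof}

\section{Proof of Theorem~\ref{thm:convex}}
Let $X$ be $p$-convex and not a metric tree. Fix $h\in(0,1]$ and write $\Omega=\Omega_X(h)$. We must show that $\Omega\geq\frac1{100}\sqrt{h/p}$, so we may assume $\Omega\leq1/8$. Since $X$ contains a non-trivial segment, $\Omega\geq h$.

\emph{Step 1: an almost extremal loop.}
Take $f,\pi$ from Proposition~\ref{prop:loop}. For a Lipschitz path $\gamma$, let $L(\gamma)$ be its length and put $A(\gamma):=\int(f\circ\gamma)(\pi\circ\gamma)'\,dt$. The functional $A$ is additive under concatenation and changes sign under reversal. On loops, $|A|\leq\lip(f)\lip(\pi)L^2$. After multiplying $f$ by a constant we may therefore assume that
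\begin{equation}\label{eq:isop}
 \sup\{A(\gamma)/L(\gamma)^2:\gamma\text{ a non-constant Lipschitz loop}\}=1.
\end{equation}
Put $\zeta:=h^2/100$ and choose a non-constant loop with $A(\gamma)\geq(1-\zeta)L(\gamma)^2$. Rescaling $d$, $f$ and $\pi$ by a common factor, we arrange $L(\gamma)=1$. We parameterize $\gamma:\R/\Z\to X$ by arc-length.

For $0<\ell\leq1/2$ put $q(s,\ell):=\ell-d(\gamma(s),\gamma(s+\ell))$. A geodesic between $\gamma(s)$ and $\gamma(s+\ell)$ splits $\gamma$ into a loop $\gamma_1$ of length $2\ell-q$ and a loop of length $1-q$. By \eqref{eq:isop},
\begin{equation}\label{eq:cut}
 1-\zeta\leq A(\gamma_1)+(1-q)^2,\qquad\text{and hence}\qquad q\leq\zeta+A(\gamma_1).
\end{equation}
For $\ell=1/2$ the first inequality gives $1-\zeta\leq2\big(\frac12+d(\gamma(0),\gamma(\frac12))\big)^2$. Thus
\begin{equation}\label{eq:size}
 R:=\max_t d(\gamma(0),\gamma(t))\geq 1/5.
\end{equation}

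\emph{Step 2: subarcs are almost geodesic.}
Suppose that $q(s,\ell)\leq h\ell/2$, and put $x=\gamma(s)$, $y=\gamma(s+\ell)$. Then $\ell\leq(1+h)d(x,y)$, so
\begin{equation}\label{eq:lens}
 \diam\big(B(x,t)\cap B(y,\ell-t)\big)\leq\Omega\ell\qquad\text{for $0\leq t\leq\ell$.}
\end{equation}
If the chord is parameterized with constant speed as $c:[0,\ell]\to X$, this gives $d(\gamma(s+t),c(t))\leq\Omega\ell$. Let $n=\lceil1/\Omega\rceil\leq2/\Omega$. Geodesics from $\gamma(s+i\ell/n)$ to $c(i\ell/n)$ split $\gamma_1$ into $n$ loops of length at most $4\Omega\ell$. Hence $A(\gamma_1)\leq32\Omega\ell^2$, and \eqref{eq:cut} yields the implication
\begin{equation}\label{eq:boot}
 q(s,\ell)\leq h\ell/2\quad\Longrightarrow\quad q(s,\ell)\leq\zeta+32\Omega\ell^2.
\end{equation}
Put $\ell_1:=h/16$ and $\ell_2:=h/(128\Omega)$, so that $\ell_1\leq\ell_2\leq1/128$. From \eqref{eq:isop} and \eqref{eq:cut} we get $q(s,\ell_1)\leq\zeta+4\ell_1^2<h\ell_1/2$. For $\ell\in[\ell_1,\ell_2]$ we have $\zeta+32\Omega\ell^2<h\ell/2$, so \eqref{eq:boot} excludes the equality $q(s,\ell)=h\ell/2$. By continuity, $q(s,\ell_2)<h\ell_2/2$. Thus \eqref{eq:lens} holds for $\ell=\ell_2$ and every $s$.

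\emph{Step 3: convexity.}
Put $\tau:=\ell_2/2=h/(256\Omega)$ and $G(t):=d(\gamma(0),\gamma(t))^p$. Let $m$ be a midpoint of $\gamma(t-\tau)$ and $\gamma(t+\tau)$ satisfying \eqref{eq:convex}. Then $d(\gamma(0),m)\leq R$, and $d(m,\gamma(t))\leq2\Omega\tau$ by \eqref{eq:lens}. It follows that
\begin{equation*}
 G(t)\leq\tfrac12G(t-\tau)+\tfrac12G(t+\tau)+\xi,\qquad\text{where }\xi:=2p\,\Omega\tau R^{p-1}.
\end{equation*}
Let $t_0\in(0,1)$ be a maximum point of $G$. The increments $\Delta_j:=G(t_0+j\tau)-G(t_0+(j-1)\tau)$ satisfy $\Delta_0\geq0$ and $\Delta_{j+1}\geq\Delta_j-2\xi$. For $k=\lfloor(1-t_0)/\tau\rfloor$ we obtain
\begin{equation*}
 \tau^p\geq G(t_0+k\tau)\geq R^p-\xi k(k+1)\geq R^p-2\xi/\tau^2.
\end{equation*}
Since $\tau\leq1/256\leq R/4$, this gives $\frac34R\leq4p\Omega/\tau=1024\,p\,\Omega^2/h$. By \eqref{eq:size}, $\Omega^2\geq h/(7000p)$, which proves the theorem.\qed

\section{Proof of Corollary~\ref{cor:hyp}}
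Restrict the supremum defining $\Omega_X(h)$ to pairs with $d(x,y)\geq R$, and let $\Omega_X^\infty(h)$ be the limit as $R\to\infty$. Every asymptotic cone $Y$ of $X$ is geodesic, and
\begin{equation}\label{eq:cone}
 \Omega_Y(h')\leq\Omega^\infty_X(h)\qquad\text{for $0<h'<h$.}
\end{equation}
Indeed, let $Y$ be an ultralimit of $(X,d/R_n)$ with $R_n\to\infty$. Let $u,v\in B(x,r)\cap B(y,s)$ in $Y$, where $x\neq y$ and $r+s\leq(1+h')d(x,y)$. Choose $r'>r$ and $s'>s$ with $r'+s'<(1+h)d(x,y)$. For almost every $n$ with respect to the ultrafilter, representing sequences satisfy $u_n,v_n\in B(x_n,r'R_n)\cap B(y_n,s'R_n)$ and $(r'+s')R_n\leq(1+h)d(x_n,y_n)$. Moreover $d(x_n,y_n)\to\infty$ along the ultrafilter. Hence $d(u,v)/d(x,y)\leq\Omega^\infty_X(h)$.

Under the hypothesis of the corollary, \eqref{eq:omega-holder} holds with $2\delta$ added to its right-hand side. Thus $\Omega^\infty_X(h)=O(h^{1-\varepsilon})$ for every $\varepsilon\in(0,1)$. By \eqref{eq:cone} and Theorem~\ref{thm:gap}, every asymptotic cone of $X$ is a metric tree, so $X$ is Gromov hyperbolic.\qed

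\begin{rmrk}
Condition \eqref{eq:convex} passes to asymptotic cones. By Theorem~\ref{thm:convex} and \eqref{eq:cone}, a $p$-convex geodesic space is therefore Gromov hyperbolic as soon as $\Omega^\infty_X(h)<\frac1{100}\sqrt{h/p}$ for one $h\in(0,1]$.
\end{rmrk}

\section{Proofs of Theorem~\ref{thm:quant} and Corollary~\ref{cor:graph}}

\subsection{The upper bound}
By Lemma~\ref{lem:inradius}, condition \eqref{eq:linear} implies the hypothesis of the next proposition with $\Lambda=2\lambda$ and $\sigma=2\delta$. The proposition therefore gives the upper bound in Theorem~\ref{thm:quant}.

\begin{prop}\label{prop:upper}
Let $X$ be geodesic, $\Lambda\geq1$ and $\sigma>0$. Suppose that any two balls with overlap $q\geq0$ intersect in a set of diameter at most $\Lambda q+\sigma$. Then all geodesic triangles in $X$ are $e^{C\Lambda}\sigma$-thin, where $C$ is universal.
\end{prop}

We rescale so that $\sigma=1$, fix $x\in X$ and write $|y|=d(x,y)$. For unit speed geodesics $c,c'$ starting at $x$, put $w(t):=d(c(t),c'(t))$ on their common domain. If $t'\leq t$, then $c(t')$ and $c'(t')$ lie in $B(x,t')\cap B(c(t),t-t'+w(t))$, so
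\begin{equation}\label{eq:back}
 w(t')\leq\Lambda w(t)+1.
\end{equation}
Set
\begin{equation*}
 D:=5\Lambda+1,\qquad n:=\lceil8\Lambda\rceil,\qquad M:=4^n(2D)^2,\qquad N:=3M.
\end{equation*}

\begin{lem}\label{lem:halve}
If $t_0\geq N$ and $w\leq2D$ on $[0,t_0]$, then $w\leq D$ on $[0,t_0-N]$.
\end{lem}

\begin{proof}
For $0\leq s\leq t\leq t_0$ put $T(s,t):=d(c(s),c'(t))-(t-s)$. By the triangle inequality, $T\geq0$ and $T$ does not increase when the interval $[s,t]$ is enlarged. In particular $T(s,t)\leq w(r)\leq2D$ for $r\in[s,t]$. Write $T_\ell(r):=T(r-\ell/2,r+\ell/2)$ and $J:=[t_0-2M,t_0-M]$.

Let $r\in J$ and $2D\leq\ell\leq M/2$. Put $s=r-2\ell$, $t=r+2\ell$, $\theta=T(s,r)\leq\ell$ and $\theta'=\max\{\theta,T(r+\theta,t)\}$. The points $c'(r)$ and $c(r+\theta)$ lie in
\begin{equation*}
 B\big(c(s),\,r-s+\theta\big)\cap B\big(c'(t),\,t-r-\theta+\theta'\big),
\end{equation*}
and these balls have overlap $\theta'-T(s,t)$. The distance between the two points is at least $\theta$ and at least $w(r)-\theta$, hence at least $w(r)/2$. Furthermore $\theta'\leq\max\{T(r-\ell,r),T(r+\ell,t)\}$, and both entries of this maximum are at least $T(s,t)$. We conclude that
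\begin{equation*}
 \tfrac12w(r)\leq1+\Lambda\big[T_\ell(r-\ell/2)+T_\ell(r+3\ell/2)-2T_{4\ell}(r)\big].
\end{equation*}
Denote averages over $r\in J$ by a bar. Shifting the argument of $T_\ell$ by $u$ changes its average by at most $2D|u|/M$, so
\begin{equation*}
 \tfrac12\overline w\leq1+2\Lambda\big(\overline{T_\ell}-\overline{T_{4\ell}}\big)+4\Lambda D\ell/M.
\end{equation*}
Sum this over $\ell=2D\cdot4^j$ for $0\leq j<n$, and use $\overline{T_{2D}}\leq\overline w$. This gives $\frac n2\overline w\leq n+2\Lambda\overline w+\Lambda$. As $\Lambda\leq n/8$, we obtain $\overline w\leq5$. Thus $w(r)\leq5$ for some $r\in J$, and \eqref{eq:back} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $P(c,c')$ be the largest $t$ in the common domain of $c,c'$ such that $w\leq D$ on $[0,t]$. By Lemma~\ref{lem:halve},
\begin{equation}\label{eq:ultra}
 P(c,c'')\geq\min\{P(c,c'),P(c',c'')\}-N.
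\end{equation}
If the endpoints $y,y'$ of $c,c'$ are at distance at most $1$, then $w\leq2$ at the time $\min\{|y|,|y'|\}$. By \eqref{eq:back}, $P(c,c')$ equals this time.

Let $y:[0,l]\to X$ be a unit speed geodesic with $|y(s)|\geq a:=|y(0)|$ for all $s$. We claim that any geodesics $c,c'$ from $x$ to $y(0),y(l)$ satisfy
\begin{equation}\label{eq:claim}
 P(c,c')\geq a-K,\qquad\text{where $K=O(N^2)$.}
\end{equation}
The case $l=0$ was just treated. For $l>0$ choose geodesics $c_s$ from $x$ to $y(s)$ with $c_0=c$ and $c_l=c'$. Bisecting repeatedly and using \eqref{eq:ultra}, we get for $s<s'$
\begin{equation}\label{eq:log}
 P(c_s,c_{s'})\geq\min_{[s,s']}|y|-\phi(s'-s),\qquad\phi(u):=N\big(1+\log_2(1+u)\big).
\end{equation}
For $t=P(c_0,c_s)$ we have $t\geq a-\phi(s)$ and $s\leq(a-t)+D+(|y(s)|-t)$. Therefore
\begin{equation*}
 |y(s)|\geq a+s-2\phi(s)-D\geq a+s/2-K_1,\qquad\text{where $K_1=O(N^2)$.}
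\end{equation*}
Let $s_j=\min\{2Nj,l\}$, and let $k$ be the first index with $s_k=l$. With $K_2=K_1+\phi(2N)$, inequality \eqref{eq:log} now gives $P(c_{s_j},c_{s_{j+1}})\geq a+Nj-K_2$ for $j<k$. Downward induction using \eqref{eq:ultra} shows that $P(c_{s_j},c_l)\geq a+N(j-1)-K_2$ for $j<k$. The case $j=0$ is \eqref{eq:claim}.

Finally, consider a triangle with sides $c,c'$ from $x$ to $y_0,y_1$. Let $a$ be the distance from $x$ to the third side, and split that side at a point nearest to $x$. Applying \eqref{eq:claim} to both parts and then \eqref{eq:ultra}, we find $P(c,c')\geq a-K-N$. Hence $w(t)\leq D+2(K+N)$ for all $t\leq a$. Since $\frac12(|y_0|+|y_1|-d(y_0,y_1))\leq a$ and $N=e^{O(\Lambda)}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let $u,v\in B(x,r)\cap B(y,s)$, with overlap $q$. Suppose first that $x,y,u,v$ are vertices. Let $u=y_0,\dots,y_k=y$ be the vertices on a geodesic. All of them satisfy $|y_i|\geq t:=\max\{r-q,0\}$, and at most $q$ indices satisfy $|y_{i+1}|\leq|y_i|$.

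Choose geodesics $c_i$ from $x$ to $y_i$ such that $c_{i+1}$ extends $c_i$ whenever $|y_{i+1}|>|y_i|$. At any other index, $c_i$ and $c_{i+1}$ extend to geodesics with a common endpoint, namely $y_i$ or the midpoint of the edge $y_iy_{i+1}$. So $d(c_i(t),c_{i+1}(t))\leq L$ there. Since $d(u,c_0(t))\leq q$, we get $d(u,c_k(t))\leq(L+1)q$. The same argument for $v$, and a comparison of the two resulting geodesics from $x$ to $y$, give $d(u,v)\leq2(L+1)q+L$.

In general, moving the four points to nearest vertices increases the required overlap by at most $3$ and changes $d(u,v)$ by at most $1$. Hence $d(u,v)\leq4Lq+14L$, and Proposition~\ref{prop:upper} applies.
\end{proof}

\subsection{The lower bound}
Let $\lambda\geq20$ and put
\begin{equation*}
 \lambda_0:=\lambda/20,\qquad\kappa:=\lambda_0^{-2/3},\qquad\mu:=\kappa^2\leq 1,\qquad\Phi(t):=(1-\mu)t+\mu.
\end{equation*}
Let $\Delta\subset\R^2$ be a solid equilateral triangle of side $1$. Any triangle in $\Delta$ with side lengths $a,b,c$ and area $S$ satisfies
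\begin{equation}\label{eq:heron}
 \Phi(a)+b-\Phi(c)\geq\kappa S.
\end{equation}
Indeed, put $E=a+b-c$ and $E'=b+c-a$. Heron's formula gives $16S^2=((a+c)^2-b^2)EE'\leq4EE'$. Hence $\kappa S\leq\frac12(E+\mu E')\leq E+\mu(c-a)$, which is \eqref{eq:heron}.

Consider a metric space $(Y,\rho)$ with a map $F:Y\to\Delta$. Write $|xy|$ for the Euclidean distance between $F(x)$ and $F(y)$, and $\area(x,u,y)$ for the area of the image triangle. Call $(Y,\rho,F)$ \emph{admissible} if for all $x,u,y\in Y$
\begin{gather}
 |xy|\leq\rho(x,y)\leq\Phi(|xy|),\label{eq:adm1}\\
 \rho(x,u)+\rho(u,y)-\rho(x,y)\geq\kappa\area(x,u,y).\label{eq:adm2}
\end{gather}

\begin{lem}\label{lem:midpoint}
Let $Y$ be admissible and let $x,y\in Y$ be distinct. Then $Y$ has an admissible extension $Y\cup\{m\}$ in which $m$ is a midpoint of $x,y$ and $F(m)=\frac12(F(x)+F(y))$.
\end{lem}

\begin{proof}
Define $F(m)$ as stated. For $u\in Y$ put
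\begin{equation*}
 g(u):=\tfrac12\big(\rho(x,u)+\rho(y,u)\big),\qquad\rho(m,u):=\min\{g(u),\Phi(|mu|)\}>0.
\end{equation*}
The average $g$ is the distance function used in \cite{FLS}; the truncation keeps the fibers of $F$ small. Condition \eqref{eq:adm1} holds because the Euclidean norm is convex and $\Phi(t)\geq t$ on $[0,1]$.

It remains to check \eqref{eq:adm2}, which includes the triangle inequality, for triples in which $m$ occurs exactly once. Suppose that one of the two added distances in \eqref{eq:adm2} attains its upper bound in \eqref{eq:adm1}. Then \eqref{eq:adm2} follows from \eqref{eq:heron}, using the lower bound in \eqref{eq:adm1} for the other added distance and the upper bound for the subtracted one. Otherwise, every added distance involving $m$ is given by $g$. In this case we average the two instances of \eqref{eq:adm2} obtained by replacing $m$ with $x$ and with $y$. The claim follows because $\rho(m,\cdot)\leq g$ and area is a convex function of each vertex.

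Finally, $\rho(m,x)$ and $\rho(m,y)$ are at most $\rho(x,y)/2$, so $m$ is a midpoint.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:quant}]
The vertices $x_1,x_2,x_3$ of $\Delta$, with their Euclidean distances, form an admissible space. Applying Lemma~\ref{lem:midpoint} countably many times, we obtain an admissible space $Y$ in which every pair has a midpoint as in the lemma. These are also midpoints for the metric $d(x,y):=\rho(x,y)+|xy|$. Let $X$ be an ultrapower of the bounded space $(Y,d)$. It is complete and has midpoints, so it is geodesic. The map $F$ extends to $X$ by taking ultralimits, and
\begin{gather}
 2|xy|\leq d(x,y)\leq2|xy|+\mu,\label{eq:X1}\\
 d(x,u)+d(u,y)-d(x,y)\geq\big(|xu|+|uy|-|xy|\big)+\kappa\area(x,u,y).\label{eq:X2}
\end{gather}

Let $u\in B(x,r)\cap B(y,s)$, with overlap $q$, and let $\omega$ be the distance from $F(u)$ to the segment $[F(x),F(y)]$. We claim that
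\begin{equation}\label{eq:width}
 \omega\leq\lambda_0q+\mu.
\end{equation}
Both terms on the right of \eqref{eq:X2} are at most $q$. If the nearest point of the segment is an endpoint, the first term is at least $\omega$, and so $\omega\leq q$. We may thus assume that $\omega>q$ and that $\omega$ is the height of the image triangle over the base $\ell=|xy|$. Then $\ell^2+4\omega^2\leq(\ell+q)^2$ and $\kappa\omega\ell\leq2q$. Hence $4\omega^3\leq2\omega\ell q+\omega q^2\leq4q^2/\kappa+\omega^3$. Since $1/\kappa=\lambda_0^2\mu$, we get
$\omega^3\leq\frac43(\lambda_0q)^2\mu\leq(\lambda_0q+\mu)^3$, which proves \eqref{eq:width}.

Let $v$ be a second point of the intersection. Both $d(x,u)$ and $d(x,v)$ lie in $[r-q,r]$, so by \eqref{eq:X1} the numbers $|xu|$ and $|xv|$ differ by at most $(q+\mu)/2$. Passing to nearest points on the segment and using \eqref{eq:width}, we find $|uv|\leq(q+\mu)/2+4(\lambda_0q+\mu)$. Therefore
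\begin{equation*}
 \diam\big(B(x,r)\cap B(y,s)\big)\leq10(\lambda_0q+\mu).
\end{equation*}
If $|r-s|\geq d(x,y)$, the intersection is one of the two balls. Otherwise it contains $B(z,q/2)$, where $z$ lies on a geodesic from $x$ to $y$ at distance $r-q/2$ from $x$. In both cases \eqref{eq:linear} holds with $\lambda=20\lambda_0$ and $\delta=10\mu$.

The points $x_1,x_2,x_3$ have mutual distance $2$ in $X$. Choose a triangle with these vertices whose sides pass through the adjoined midpoints. By \eqref{eq:X1} these midpoints are at distance at least $1$ from each other, so the triangle is not $t$-thin for any $t<1$. It follows that
\begin{equation*}
 H(\lambda)\geq\frac1{10\mu}=\frac1{10}\Big(\frac\lambda{20}\Big)^{4/3}.\qedhere
\end{equation*}
\end{proof}

\end{document}
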